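\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\LFP}{\mathsf{FO\text{-}LFP}}
\newcommand{\FUN}{\mathsf{FO\text{-}LFP\text{-}FUN}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\DTIME}{\mathsf{DTIME}}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ite}{\mathsf{ite}}
\newcommand{\Let}{\mathsf{let}}
\newcommand{\letin}[3]{\Let\ #1=#2\ \mathsf{in}\ #3}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\goal}[1]{\langle #1\rangle}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\runin}[1]{\smallskip\noindent\emph{#1.}\ }
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.94\linewidth}{%
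\textbf{#1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3}}\end{center}}

\title{Learning in Finite Variable Logics: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krogmeier and Madhusudan that
grammar-restricted exact learning in finite variable logics is
$\EXP$-complete. The proof covers separators, queries and terms, with or without
recursive definitions, and keeps the original time bounds. We label the
nonterminals of the grammar with truth tables. Recursion needs just one more
rule, because the stages of a fixed point are input-output examples for the body
of its definition. No alternating or two-way automata are used. For the lower
bound we read the program of an alternating Turing machine as a grammar. This
needs two variables instead of five, and it also shows that the double
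exponential dependence on the number of variables is necessary.
\end{abstract}

\section{Introduction}

A formula learned from labeled data can be read, checked and reused, which makes
exact learning of formulas a natural problem in verification and synthesis. In
the \emph{separability} problem we are given finite structures, each labeled
positive or negative, and a tree grammar $G$ of permitted hypotheses.
\emph{Realizability} asks whether $G$ generates a sentence that agrees with all
the labels, and \emph{synthesis} asks for such a sentence. Even with only $k$
variable names, $G$ may generate infinitely many inequivalent sentences.

The main theorem of Krogmeier and Madhusudan~\cite{KM22} says that, for
first-order logic with a fixed number $k$ of variables, separability can be
solved in exponential time and is $\EXP$-hard when $k\ge5$. The same holds for
queries, for terms, and for logics with recursive definitions. Their upper
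bounds use alternating tree automata. Recursion calls for two-way automata with
counters, which are made one-way by adapting Vardi's strategy
annotations~\cite{Vardi98}. In their lower bound, the grammar spells out machine
configurations cell by cell while each structure monitors a window of three
cells. The later treatments known to us also go through
automata~\cite{KM23,JM26}. We prove the whole theorem with a two-rule grammar
construction and one direct reduction.

\runin{Tables for Realizability and Synthesis}
The \emph{table} of an expression lists its values on the given structures under
all assignments. Tables have polynomial size and are computed bottom-up. So we
attach tables to the nonterminals of $G$ and test the resulting grammar for
emptiness. This is a standard technique (see \S\ref{sec:related}), and we claim
no novelty for it. It settles the first-order case in a few lines.

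\runin{Least Fixed Points}
The technique appears to fail for recursive definitions. The meaning of a body
is an operator on relations, and there are doubly exponentially many operators.
But a fixed point computation applies its operator to only polynomially many
relations, the stages. We guess the stages and require the body to map each one
to the next. This is a learning problem \emph{without recursion}, on
polynomially many structures, so tables apply again.

\runin{Complexity}
For hardness, we represent a tape as a set of pairs (position, letter), with
positions measured from the head. A move of the machine then acts on each pair
separately, by a function that is a binary relation of the structure. The states
of the machine become nonterminals and its instructions become productions. The
reduction uses two variables, one structure and a fixed grammar. Writing
positions in binary answers a question from~\cite{KM22}: the dependence on $k$
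must be double exponential.

\smallskip
The only outside results that the main proof needs are the standard facts that
$\EXP$ has complete problems and equals alternating polynomial space.

\section{Examples}

\subsection{Example 1: Tables and Unrealizability}

Let $E$ be the directed cycle $0\to1\to2\to3\to0$, let $Z=\{0\}$, and let the
constant $c$ denote $1$. We want a true sentence from the grammar
\[
S\to\exists x\,(x=c\wedge X),\qquad
X\to Z(x)\ \mid\ \exists y\,\bigl(E(x,y)\wedge\exists x\,(E(y,x)\wedge X)\bigr).
\]
The nonterminal $X$ generates infinitely many inequivalent formulas. On this
structure, however, its first production defines $\{0\}$, and its second turns
$\{0\}$ into $\{2\}$ and $\{2\}$ into $\{0\}$. No other set arises and neither
contains $1$, so the instance is unrealizable.

\subsection{Example 2: Stages as Examples}

Let $E$ be the path $0\to1\to2$ and let $Z=\{2\}$. The definition
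$P(x)=Z(x)\vee\exists y\,(E(x,y)\wedge P(y))$ is evaluated through the steps
\[
\varnothing\mapsto\{2\},\qquad \{2\}\mapsto\{1,2\},\qquad
\{1,2\}\mapsto\{0,1,2\},\qquad \{0,1,2\}\mapsto\{0,1,2\}.
\]
Any monotone body that makes these four steps has the same least fixed point,
whatever it does on other sets. To find such a body, take four copies of the
path, interpret $P$ by the sets on the left of the arrows, and ask for a
first-order query whose answers are the sets on the right.

\section{Background}

\subsection{Logic}

We fix a finite signature $\tau$. Constants are nullary function symbols, and
equality, if present, is one of the relation symbols. Structures are finite,
nonempty and given explicitly. The logic $\FO(k)$ has variables
$V=\{x_1,\dots,x_k\}$, where we may assume $k\ge1$. Its terms and formulas are
\[
t::=x\mid f(\bar t)\mid\ite(\varphi,t,t),\qquad
\varphi::=R(\bar t)\mid\neg\varphi\mid\varphi\wedge\varphi\mid
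\varphi\vee\varphi\mid\exists x\,\varphi\mid\forall x\,\varphi,
\]
where $\ite$ is if-then-else. An \emph{expression} is a term or a formula, and
these are its two possible \emph{sorts}. We identify an expression with its
parse tree, whose node labels we call \emph{symbols}.

\subsection{Regular Tree Grammars}

A \emph{grammar} $G$ has nonterminals, a start nonterminal $S$, and productions
$X\to t$, where $t$ is a tree that may have nonterminals at its leaves. We write
$L(X)$ for the set of trees generated from $X$, and $L(G)$ for $L(S)$. By naming
subtrees with fresh nonterminals we may assume, at linear cost, that every
production has the form $X\to\sigma(X_1,\dots,X_p)$ for a symbol $\sigma$. (In a
production $X\to X'$ we insert a unary symbol that denotes the identity, and we
erase it from the output.) We use the textbook emptiness test~\cite{DG84}, with
time measured on a random access machine.

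\begin{lemma}\label{lem:empty}
In time linear in the size of a grammar, one can decide whether a given
nonterminal generates a tree, and if so output one as a directed acyclic graph.
\end{lemma}
\begin{proof}
Mark $X$ as soon as some production for $X$ has only marked nonterminals on its
right, and remember that production. The remembered productions form an acyclic
graph, which unfolds at each marked $X$ to a tree in $L(X)$. Conversely, by
induction on trees, every $X$ with $L(X)\neq\varnothing$ gets marked. If each
production keeps a count of its unmarked occurrences, each occurrence is handled
once.
\end{proof}

\section{The Learning Problems}

We consider the three problems of~\cite{KM22}. In each, $G$ is a grammar over
the logic in question, and the answer is ``No'' if the required expression does
not exist.

\problem{Problem 1: Separators}
{Structures $A_1,\dots,A_m$, each labeled positive or negative, and $G$.}
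{A sentence in $L(G)$ that is true in exactly the positive structures.}

\problem{Problem 2: Queries}
{Structures $A_1,\dots,A_m$, sets $\mathit{Ans}_i\subseteq\dom(A_i)^r$, and $G$.}
{A formula in $L(G)$, with free variables exactly $x_1,\dots,x_r$, that defines
$\mathit{Ans}_i$ in $A_i$ for every $i$.}

\problem{Problem 3: Terms}
{Structures $A_1,\dots,A_m$ that interpret a constant $\mathit{out}$, and $G$,
which does not use $\mathit{out}$.}
{A closed term in $L(G)$ that equals $\mathit{out}$ in every $A_i$.}

Throughout, $m\geq1$, the number $n\ge2$ bounds the sizes of the structures, and
$N=mn^k$. Table~\ref{tab:results} lists what we prove. The time bounds are those
of~\cite{KM22}, and their polynomials depend only on $\tau$.

\begin{table}[ht]
\centering
\caption{The main theorem. Here $k'$ counts definable symbols. For a suitable
fixed signature, each of the problems is $\EXP$-complete for all fixed $k\ge2$
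and $k'$ (Theorem~\ref{thm:hard}).}
\label{tab:results}
\smallskip
\begin{tabular}{|l|c|c|}\hline
Logic & Time for Problems 1--3 & Proof\\\hline
$\FO(k)$ & $O(2^{\poly(mn^k)}\,|G|)$ & Theorem~\ref{thm:fo}\\
$\LFP(k,k')$ & $O(2^{\poly(mn^kk')}\,|G|)$ & Theorem~\ref{thm:lfp}\\
$\FUN(k,k')$ & $O(2^{\poly(mn^kk')}\,|G|)$ & Theorem~\ref{thm:fun}\\\hline
\end{tabular}
\end{table}

\section{Realizability and Synthesis for First-Order Logic}\label{sec:fo}

\subsection{Tables}

A \emph{sample} $\bB$ is a list of structures $B_1,B_2,\dots$ over a common
signature. The input sample is $\bA=(A_1,\dots,A_m)$. A \emph{table} on $\bB$
consists of a sort, a set $Y\subseteq V$, and an entry for each \emph{row}
$(i,\alpha)$, where $\alpha\colon Y\to\dom(B_i)$. The entry is a truth value or
an element of $B_i$, according to the sort. A table on $\bA$ has at most $N$
rows, so it can be written with $\poly(N)$ bits.

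The table $\sem{e}_\bB$ of an expression $e$ has the sort of $e$, has the free
variables of $e$ as its set $Y$, and lists the values of $e$. It is undefined if
$e$ is ill-sorted or uses a symbol that $\bB$ does not interpret. Each of our
three problems prescribes a table $T_0$, filled with the labels, the answer
sets, or the values of $\mathit{out}$. It then asks for $e\in L(G)$ with
$\sem{e}_\bA=T_0$.

The usual semantics gives each symbol $\sigma$ a partial operation $\sigma_\bB$
on tables, with
\begin{equation}\label{eq:comp}
\sem{\sigma(e_1,\dots,e_p)}_\bB=\sigma_\bB(\sem{e_1}_\bB,\dots,\sem{e_p}_\bB),
\end{equation}
where one side is defined exactly when the other is. A variable $x$ gives the
table $(i,\alpha)\mapsto\alpha(x)$ with $Y=\{x\}$. A quantifier on $x$ removes
$x$ from $Y$ and takes a disjunction or conjunction over its values. Every other
symbol takes the union of the sets $Y$ and acts row by row. These operations
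take polynomial time.

\subsection{The Grammar of Goals}

A \emph{goal} is a triple $\goal{X,\bB,T}$ of a nonterminal, a sample, and a
table on that sample. An expression $e$ \emph{solves} it if $e\in L(X)$ and
$\sem{e}_\bB=T$. In this section $\bB$ is always $\bA$.

We define a grammar $G^*$ whose nonterminals are the goals. For every production
$X\to\sigma(X_1,\dots,X_p)$ of $G$, and all tables with
$T=\sigma_\bB(T_1,\dots,T_p)$, it has the production
\begin{equation}\tag{Op}\label{eq:op}
\goal{X,\bB,T}\ \to\ \sigma\bigl(\goal{X_1,\bB,T_1},\dots,\goal{X_p,\bB,T_p}\bigr).
\end{equation}

\begin{lemma}\label{lem:fo}
Every goal generates exactly the expressions that solve it.
\end{lemma}
\begin{proof}
We use induction on $e=\sigma(e_1,\dots,e_p)$. The goal $\goal{X,\bB,T}$
generates $e$ if and only if there is a production \eqref{eq:op} in which each
$\goal{X_j,\bB,T_j}$ generates $e_j$. By induction, the latter means that
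$e_j\in L(X_j)$ and $T_j=\sem{e_j}_\bB$. By \eqref{eq:comp}, such a production
exists if and only if $e\in L(X)$ and $\sem{e}_\bB=T$.
\end{proof}

\subsection{Decision Procedure}

Each production of $G^*$ is determined by a production of $G$ and a bounded
number of tables, that is, by $\poly(N)$ further bits. So we can list $G^*$ in
time $O(2^{\poly(N)}|G|)$. Applying Lemma~\ref{lem:empty} to the goal
$\goal{S,\bA,T_0}$ proves the following.

\begin{theorem}\label{thm:fo}
Problems 1--3 for $\FO(k)$ can be solved in time $O(2^{\poly(mn^k)}|G|)$, and
hence in exponential time for fixed $k$.
\end{theorem}

\section{Realizability and Synthesis with Least Fixed Points}\label{sec:lfp}

\subsection{The Logic}

The logic $\LFP(k,k')$ adds $k'\ge1$ \emph{definable} relation symbols $P$ and
the construct $\letin{P(\bar x)}{d}{e}$, where $\bar x$ is a tuple of distinct
variables. In a parse tree, $\Let\ P(\bar x)$ is a binary symbol with children
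$d$ and $e$. As in~\cite{KM22}, the \emph{body} $d$ is a formula that contains
no $\Let$ and whose free variables are among $\bar x$. It may use $P$ and
previously defined symbols. An expression may contain any number of definitions,
and a symbol may be redefined.

A \emph{value} $W$ for $P$ on a sample $\bB$ consists of an interpretation of
$P$ in each structure. We write $\bB[W]$ for $\bB$ with $P$ interpreted, or
reinterpreted, by $W$. Tables depend only on domains, so $\bB$ and $\bB[W]$ have
the same tables. Say that a table $U$ \emph{fits} $P(\bar x)$ if it has the sort
of $P(\bar x)$ and its variables are among $\bar x$. It then gives a value
$\val(U)$: in each structure, take the tuples $\bar a$ whose entry under
$\bar x\mapsto\bar a$ is true.

The \emph{stages} of the definition are the empty value $W_0$ and the values
\[
W_{j+1}=\val\bigl(\sem{d}_{\bB[W_j]}\bigr).
\]
Put $h=n^k$ and define
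\begin{equation}\label{eq:let}
\sem{\letin{P(\bar x)}{d}{e}}_\bB=\sem{e}_{\bB[W_h]},
\end{equation}
leaving this undefined if $d$ is not a legal body over $\bB[W_0]$. If $d$ is
monotone in $P$, the stages increase, and in each structure they can increase
strictly at most $n^k$ times. Then $W_h$ is the least fixed point. As
in~\cite{KM22}, the grammar is required to generate only monotone definitions,
so \eqref{eq:let} is the usual semantics on $L(G)$. We adopt \eqref{eq:let} for
all definitions, and need not mention monotonicity again.
Equation~\eqref{eq:comp} still holds for every symbol other than $\Let$.

\subsection{Goals for Definitions}

Call a sample \emph{short} if it is $\bA$ together with values for some of the
definable symbols. Call it \emph{long} if it is the concatenation of $h$ short
samples over the same signature. Since $h\ge2$, no sample is both. A table on a
long sample is just a list $(U_0,\dots,U_{h-1})$ of tables on its $h$ parts, all
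with the same sort and variables.

Goals may now have short or long samples. To solve a goal with a long sample, an
expression must in addition contain no $\Let$.

The grammar $G^*$ has the productions \eqref{eq:op} for all these samples and
all symbols other than $\Let$. It has one more kind of production. Take a
production $X\to\letin{P(\bar x)}{X_1}{X_2}$, a short sample $\bB$, a table $T$
on $\bB$, and a list $U=(U_0,\dots,U_{h-1})$ of tables on $\bB$ that fit
$P(\bar x)$ and have the same variables. Let $W_0$ be empty, let
$W_{j+1}=\val(U_j)$, and let $\bC$ be the long sample
$\bB[W_0]\cdots\bB[W_{h-1}]$. Add the production
\begin{equation}\tag{Let}\label{eq:letrule}
\goal{X,\bB,T}\ \to\ \letin{P(\bar x)}{\goal{X_1,\bC,U}}{\goal{X_2,\bB[W_h],T}}.
\end{equation}

\begin{lemma}\label{lem:lfp}
Every goal generates exactly the expressions that solve it.
\end{lemma}
\begin{proof}
We use induction on the expression. If its root is not a $\Let$, the argument of
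Lemma~\ref{lem:fo} applies, since the expression is free of $\Let$ exactly when
its children are. So consider $e=(\letin{P(\bar x)}{d}{e'})$. A goal with a long
sample neither generates $e$ nor is solved by $e$. Let $\goal{X,\bB,T}$ be a
goal with a short sample.

Suppose the goal generates $e$, by a production \eqref{eq:letrule}. By
induction, $d\in L(X_1)$ contains no $\Let$ and $\sem{d}_{\bB[W_j]}=U_j$ for all
$j<h$. Thus $d$ is a legal body and $W_0,\dots,W_h$ are its stages. Also by
induction, $e'\in L(X_2)$ and $\sem{e'}_{\bB[W_h]}=T$. So $e$ solves the goal,
by \eqref{eq:let}.

Conversely, suppose $e$ solves the goal. Choose a production
$X\to\letin{P(\bar x)}{X_1}{X_2}$ with $d\in L(X_1)$ and $e'\in L(X_2)$. Let
$W_j$ be the stages of $d$ and put $U_j=\sem{d}_{\bB[W_j]}$. Then $d$ and $e'$
solve the two goals on the right of the resulting production
\eqref{eq:letrule}. By induction these goals generate $d$ and $e'$, so
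$\goal{X,\bB,T}$ generates $e$.
\end{proof}

\subsection{Decision Procedure}

Given $\bA$, a short sample is described by $\poly(Nk')$ bits. Since $h\le N$,
so is a long sample, and so is a table on it. Definable symbols have arity at
most $k\le N$. Hence each production of $G^*$ is determined by a production of
$G$ and $\poly(Nk')$ further bits, from which it can be computed in polynomial
time. We list $G^*$ and apply Lemma~\ref{lem:empty} to $\goal{S,\bA,T_0}$.

\begin{theorem}\label{thm:lfp}
Problems 1--3 for $\LFP(k,k')$ can be solved in time
$O(2^{\poly(mn^kk')}|G|)$.
\end{theorem}

\section{Term Synthesis with Recursive Functions}

In $\FUN(k,k')$, some of the $k'$ definable symbols are function symbols, and
their bodies are terms. Functions may be partial, including those in $\tau$. We
use the semantics of~\cite{KM22}, in which any expression may take the value
$\bot$, for ``undefined''.
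\begin{itemize}
\item A function or relation applied to an argument $\bot$ gives $\bot$.
\item Under the order $\mathit{false}<\bot<\mathit{true}$, the symbols $\wedge$
and $\forall$ take minima, $\vee$ and $\exists$ take maxima, and $\neg$ reverses
the order.
\item The term $\ite(\varphi,t,t')$ is $\bot$ if $\varphi$ is, and otherwise has
the value of the selected branch.
\end{itemize}
Relation definitions are read as before. A function definition denotes its least
fixed point among partial functions, ordered by extension.

We allow $\bot$ as an entry of a table. For a function symbol, a value consists
of a partial function in each structure, the empty value is nowhere defined, and
$\val(U)$ sends $\bar a$ to the entry of $U$ under $\bar x\mapsto\bar a$.

Section~\ref{sec:lfp} used three facts, and all three remain true. First, tables
and values have polynomial size. Second, \eqref{eq:comp} holds, because the
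clauses above compute the table of an expression from those of its children.
Third, $W_h$ is the least fixed point. Indeed, in each clause, replacing a
$\bot$ by a proper value cannot change a result other than $\bot$. So the body
of a function is monotone under extension, and its stages form a chain of
partial functions on at most $n^k$ arguments. The same grammar $G^*$ and the
same proof therefore give the following.

\begin{theorem}\label{thm:fun}
Problems 1--3 for $\FUN(k,k')$ can be solved in time
$O(2^{\poly(mn^kk')}|G|)$.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

We use the theorem of Chandra, Kozen and Stockmeyer~\cite{CKS81} that, for
space-constructible $s(\ell)\ge\ell$, a language is in $\DTIME(2^{O(s)})$ if and
only if a one-tape alternating Turing machine accepts it in space $O(s)$.

\subsection{A Lower Bound with Two Variables}

Fix such a machine $M$ for an $\EXP$-complete language, with tape alphabet
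$\Gamma$ and initial state $q_0$. On input $w$ it stays within $s$ cells, where
$s$ is polynomial in $|w|$. We may therefore close these cells into a circle. We
number them from the head, so that a tape is a function
$c\colon\mathbb Z_s\to\Gamma$ with $c(0)$ under the head. Let $c_{b,\delta}$ be
the tape that results from writing $b$ and moving the head by
$\delta\in\{-1,0,1\}$.

We present $M$ as a finite set of \emph{instructions} $(q,a,K)$, where $q$ is a
state, $a$ is a letter, and $K$ is a set of moves $(q',b,\delta)$. Acceptance is
defined inductively: $(q,c)$ is \emph{accepting} if there is an instruction
$(q,c(0),K)$ such that $(q',c_{b,\delta})$ is accepting for all
$(q',b,\delta)\in K$. Thus, for each letter, an existential state has one
instruction per available move, and a universal state has one instruction with
all its moves. An accepting state has $K=\varnothing$, and a rejecting state has
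no instructions.

\runin{The Structure}
The domain of $A_w$ is $\mathbb Z_s\times\Gamma$. We identify a tape with its
graph, which is a subset of this domain. The unary relation $I$ is the initial
tape on input $w$. The unary relation $H_a$ consists of the pairs $(i,a')$ with
$i\ne0$ or $a'=a$. The binary relation $E_{b,\delta}$ is the graph of the
function
\[
f_{b,\delta}(i,a')=\begin{cases}(-\delta,\,b)&\text{if }i=0,\\
(i-\delta,\,a')&\text{otherwise.}\end{cases}
\]
The structure can be built in polynomial time, and for every tape $c$,
\begin{equation}\label{eq:tape}
c\subseteq H_a\iff c(0)=a,\qquad\qquad f_{b,\delta}(c)=c_{b,\delta}.
\end{equation}

\runin{The Grammar}
The grammar $G_M$ has nonterminals $X_q^x$ and $X_q^y$ for each state $q$, and
the start production $S\to\forall x\,(\neg I(x)\vee X^x_{q_0})$. Each
instruction $(q,a,K)$ gives the production
\[
X_q^x\ \to\ H_a(x)\ \wedge\bigwedge_{(q',b,\delta)\in K}
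\exists y\,\bigl(E_{b,\delta}(x,y)\wedge X_{q'}^y\bigr)
\]
and the same production with $x$ and $y$ exchanged. Every formula in $L(X_q^z)$
has $z$ as its only free variable. Say that it \emph{holds on} a tape $c$ if it
is true in $A_w$ at every element of $c$.

\begin{lemma}\label{lem:hard}
For $z\in\{x,y\}$, the configuration $(q,c)$ is accepting if and only if some
formula in $L(X_q^z)$ holds on $c$.
\end{lemma}
\begin{proof}
Let $\theta$ be built by the production for $(q,a,K)$ from formulas
$\varphi_{q',b,\delta}$, one for each move in $K$. Then $\theta$ is true at an
element $u$ if and only if $u\in H_a$ and each $\varphi_{q',b,\delta}$ is true
at $f_{b,\delta}(u)$. So, by \eqref{eq:tape},
\[
\theta\text{ holds on }c\iff c(0)=a\text{ and each }\varphi_{q',b,\delta}
\text{ holds on }c_{b,\delta}.
\]
This is the clause that defines acceptance. Induction on acceptance gives one
direction of the lemma, and induction on $\theta$ gives the other.
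\end{proof}

\begin{theorem}\label{thm:hard}
There is a fixed signature for which realizability in Problems 1--3 is
$\EXP$-hard, for each of the three logics and every fixed $k\ge2$. This holds
even for a single structure and a fixed grammar.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:hard} applied to $(q_0,I)$, the machine accepts $w$ if and
only if some sentence in $L(G_M)$ is true in $A_w$. For separators, label $A_w$
positive. For queries, delete $\forall x$ from the start production and take the
whole domain as the answer set. For terms, add constants with
$\mathit{out}=\mathit{in}_1\neq\mathit{in}_2$ and start from
$\ite(S,\mathit{in}_1,\mathit{in}_2)$. These grammars use no definitions, so the
reductions work for all three logics.
\end{proof}

This completes the proof of the results in Table~\ref{tab:results}.

\subsection{The Dependence on the Number of Variables}

Let $\mathbf 2$ be the structure with domain $\{0,1\}$ and one unary relation,
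$\{1\}$.

\begin{theorem}\label{thm:k}
When $k$ is part of the input, deciding whether a grammar $G$ over $\FO(k)$
generates a sentence true in $\mathbf 2$ is $2\EXP$-complete. It cannot be done
in time $2^{2^{o(k)}}\poly(|G|)$.
\end{theorem}
\begin{proof}
Membership follows from Theorem~\ref{thm:fo}, as at most $|G|$ variables occur.
Take any language in $\DTIME(2^{2^{|w|}})$, and an alternating machine $M$ that
accepts it within $s=2^\ell$ cells, where $\ell=|w|+O(1)$. Pad $\Gamma$ to size
$2^g$, so that the elements of $A_w$ are exactly the strings of $\ell+g$ bits.
The relations of $A_w$ have Boolean formulas of size $\poly(|w|)$ in these bits.
The formula for $I$ lists the input cells and says that all others are blank.
The remaining formulas only compare bits and add $-\delta$ modulo $2^\ell$.

In $G_M$, replace $x$ and $y$ by blocks of $\ell+g$ variables and replace the
atoms by these formulas. The new grammar has size $\poly(|w|)$ and
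$k=2|w|+O(1)$ variables. It generates a sentence true in $\mathbf 2$ if and only
if $G_M$ generates one true in $A_w$, that is, if and only if $M$ accepts $w$.

By padding, $\DTIME(2^{2^{|w|}})$ contains a $2\EXP$-complete language, which
proves hardness. An algorithm with the stated running time would put all of this
class inside $\DTIME(2^{2^{|w|/2}})$, contrary to the time hierarchy
theorem~\cite{HS65}.
\end{proof}

\section{Further Results and Discussion}

\subsection{Smallest Solutions}

Knuth's algorithm~\cite{Knuth77} finds a smallest tree for each nonterminal of a
grammar in polynomial time. The goal $\goal{S,\bA,T_0}$ generates all solutions,
so running this algorithm on $G^*$ gives a smallest solution, still in
exponential time for fixed $k$ and $k'$.

\subsection{Mutual Recursion and Second-Order Logic}

Two extensions discussed in~\cite{KM22} need only larger tables. Suppose a
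$\Let$ may define several distinct symbols simultaneously. Take the table of
such a block to be the list of the tables of its bodies, each tagged with its
head $P(\bar x)$. Let $W$ give values to all these symbols at once, and put
$h=k'n^k$, which bounds the number of simultaneous stages. Then
Lemma~\ref{lem:lfp} and the time bound are unchanged.

For second-order logic with $k'$ relation variables of arity at most $r$, let a
row also assign relations to the free relation variables. Section~\ref{sec:fo}
then applies with $N=mn^k2^{k'n^r}$ and gives membership in $2\EXP$.

\subsection{Discussion}

The sample grows by a factor of $h$ on entering a body. It grows only once along
a branch, because bodies contain no definitions. We also used that bodies have
no free variables besides their arguments. Both restrictions belong to the
logics of~\cite{KM22}, and we make no claim for logics without them.

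\section{Related Work}\label{sec:related}

\emph{Learning in Finite Variable Logics.}
The problems and all the upper bounds proved here are due to Krogmeier and
Madhusudan~\cite{KM22}. So is $\EXP$-hardness for $k\ge5$, and for $k\ge6$ with
a single structure. Their later meta-theorem~\cite{KM23} recovers the
decidability results by translating evaluators into two-way alternating tree
automata. Mathur, Mestel and Viswanathan~\cite{MMV25} study regular sets of
first-order sentences. Jin and Mathur~\cite{JM26} extend these to higher-order
grammars and obtain upper bounds from tree automata. At order zero, their
results show that fixed grammars capture $\EXP$ on ordered structures. Hardness
for a fixed grammar and a single structure is therefore known, with a number of
variables that depends on the simulated machine. Their proof simulates the
machine cell by cell using relation quantifiers, and then eliminates those
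quantifiers. We have not seen hardness for two variables, or
Theorem~\ref{thm:k}, elsewhere.

\emph{Synthesis over Semantic Values.}
Evaluating a grammar in a finite algebra goes back to Mezei and
Wright~\cite{MW67}, and rule \eqref{eq:op} is the product of $G$ with a
deterministic bottom-up tree automaton. Vectors of values on examples are used
in this way for synthesis~\cite{WDS17} and for proving
unrealizability~\cite{HCDR20,KDR23}. Bordais and Neider~\cite{BN25} give a
general framework for learning by enumerating semantic values.
Section~\ref{sec:fo} is an instance of this common idea. Applied directly to the
logics of Section~\ref{sec:lfp}, it would record the meaning of a subformula
under every value of the definable symbols, at a cost of a second exponential.
Rule \eqref{eq:letrule} avoids that cost.

\emph{Certificates for Recursion.}
Vardi~\cite{Vardi95} evaluates bounded-variable formulas through their
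intermediate relations, and certifies fixed points by sequences of
approximations. Synthesizers of recursive programs use input-output examples to
stand in for recursive calls~\cite{AGK13,OZ15}. Rule \eqref{eq:letrule} combines
these two ideas.

\emph{Reductions from Space-Bounded Machines.}
Following the cells of a tape separately along a common computation is the idea
behind the hardness of intersection problems for word automata~\cite{Kozen77}
and tree automata~\cite{Seidl94}, and it also underlies the reduction
in~\cite{KM22}. Moving the tape instead of the head is a familiar
device~\cite{Kurka97}. Here it removes the need to address cells in the grammar.

\section{Conclusion}

The exponential upper bounds for learning in finite variable logics follow from
one observation: each subexpression of a solution needs to be right on only
polynomially many rows, even inside a recursive definition. The matching lower
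bound holds because a two-variable formula can apply a machine's move to all
tape cells at once. It would be interesting to have an equally direct treatment
of arbitrarily nested fixed points.

\end{document}
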